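\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vp}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sa}{\mathrm{sa}}

\begin{document}

\title{A short proof of Pisier's theorem on\\
seemingly injective von Neumann algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pisier proved that the identity of a von Neumann algebra factors through
$B(H)$ by positive maps, the first one normal, exactly when it does so
approximately through matrix algebras, and exactly when the algebra is QWEP
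and has the weak* positive approximation property. The second map can then be
taken completely positive. We give a short proof of the whole theorem from
textbook results. No tensor norms appear: the main step combines Mazur's
theorem with the binomial formula, and treats all types at once.
\end{abstract}

A von Neumann algebra $M\subset B(H)$ is injective when it is the range of a
contractive projection on $B(H)$. It is semidiscrete when its identity map is
a pointwise weak* limit of normal, unital, completely positive maps of finite
rank. Effros and Lance \cite{EL} showed that the second property implies the
first. The converse is due to Connes \cite{Co2} for factors and to Choi and
Effros \cite{CE} in general (see also \cite{Wa,Co3}).

Pisier \cite{Pi} found a parallel theorem for maps that are only positive. He
calls $M$ seemingly injective if its identity has a factorization
\begin{equation}\label{fac}
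Id_M: M \overset{u}{\longrightarrow} B(H) \overset{v}{\longrightarrow} M
\end{equation}
in which $u$ is normal, unital and positive and $v$ is completely contractive,
and he characterizes these algebras by approximation properties. By the work
of de Canni\`ere and Haagerup \cite{CH} they include the free group factors.

The proof in \cite{Pi}, which is the only one we know of, rests on several
substantial results. Among them are Haagerup's theorem that the minimal and
maximal norms agree on the tensors $\sum \overline{b_j}\otimes b_j$ over
$B(H)$, a formula for the maximal norm in terms of bipositive forms (for both
see \cite[Ch.~22--23]{Pi2}), and a Pietsch-type factorization. Their role is
to produce finite rank operators $h_\al\ge0$ for which the forms
$\tr(h_\al u(y)h_\al u(x))$ converge to a self-polar form $s(y,x)$ on $M$. The
point of this note is that none of the three is needed. If all the functionals
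$s(y,v(\cdot))$ are approximated simultaneously by normal ones, using only
Mazur's theorem, then the square roots of the densities approximating
$s(1,v(\cdot))$ have the required property automatically. This is shown in
\S\ref{loc}.

\section{Main result}

We write c.p.\ for completely positive and u.c.p.\ for unital c.p. In a
seemingly injective factorization $v$ is unital, so asking that $v$ be
completely contractive is the same as asking that it be u.c.p.

\begin{dfn}
A $C^*$-algebra $W$ has the WEP if the inclusion $W\subset W^{**}$ factors
through some $B(H)$ by c.p.\ contractions. A quotient of such an algebra is
called QWEP. A von Neumann algebra $M$ has the weak* PAP if $Id_M$ is the
pointwise weak* limit of a net of normal unital positive maps of finite rank.
\end{dfn}

\begin{thm}[Pisier \cite{Pi}]\label{main}
For a von Neumann algebra $M$ the following are equivalent.
\begin{itemize}
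\item[{\rm (i)}] $M$ is seemingly injective.
\item[{\rm (i)$'$}] There is a factorization \eqref{fac} with $u,v$ positive
and $u$ normal.
\item[{\rm (ii)}] There is a net of unital positive maps
$u_\al:M\to M_{n(\al)}$, $v_\al:M_{n(\al)}\to M$, with $u_\al$ normal, such
that $v_\al u_\al(x)\to x$ weak* for all $x\in M$.
\item[{\rm (iii)}] $M$ is QWEP and has the weak* PAP.
\end{itemize}
\end{thm}

\begin{rem}[On what is used]\label{used}
We use Mazur's theorem, basic facts on biduals and support projections, the
standard form (recalled in \S\ref{stan}), and the following classical results.
\begin{itemize}
\item[(a)] A positive map $v$ on a unital $C^*$-algebra has norm $\|v(1)\|$.
If it is unital, then $v(b)^2\le v(b^2)$ for self-adjoint $b$ (Kadison). If it
is u.c.p., then $v(b)^*v(b)\le v(b^*b)$ for all $b$, and the elements $b$ with
equality for both $b$ and $b^*$ form a $C^*$-algebra, the multiplicative
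domain, on which $v$ is a $*$-homomorphism (Choi). See \cite[Ch.~2--3]{Pa}.
\item[(b)] A c.p.\ contraction from a $C^*$-subalgebra into $B(H)$ extends to
a c.p.\ contraction on the ambient algebra (Arveson). A contractive projection
onto a $C^*$-subalgebra is c.p.\ (Tomiyama). See \cite[Ch.~1]{BO}.
\item[(c)] A $*$-preserving linear map $j$ between von Neumann algebras, such
that $j(x^2)=j(x)^2$ for self-adjoint $x$, is the sum of a $*$-homomorphism
and a $*$-antihomomorphism with orthogonal ranges (Kadison, St\o rmer). See
\cite{St} or \cite[Prop.~3.2.2]{BR}.
\end{itemize}
\end{rem}

\begin{rem}[On what is new]
The new argument is \S\ref{loc}, which is the core of
(i)$'\Rightarrow$(ii). The other steps are short versions of known arguments
and are credited where they occur. They are proved in full, so that we also do
without three further theorems quoted in \cite{Pi}: the Woronowicz--Connes
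theorem on self-polar forms, Kirchberg's theorem that a von Neumann algebra
which is a Banach space quotient of $B(H)$ is QWEP, and Vesterstr\o m's lifting
theorem. A reader willing to quote the last two can skip \S\ref{lift} and
Lemma \ref{jordan}, and obtain the implications other than
(i)$'\Rightarrow$(ii) as in \cite{Pi}.
\end{rem}

We denote by $A_\sa$ the self-adjoint part of $A$. Real linear maps and
functionals on $A_\sa$ are identified with their complex linear extensions. A
real bilinear form on $A_\sa\times M_\sa$ is called \emph{bipositive} if it is
nonnegative on $A_+\times M_+$. For a bounded map $v:A\to M$ into a von Neumann
algebra, $\ddot v:A^{**}\to M$ is its normal extension. Complex inner products
are linear in the second variable.

\section{Weak expectations and liftings}\label{lift}

The first lemma goes back to Kirchberg \cite{Ki}; see also \cite{Oz}.

\begin{lem}\label{qwep}
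A von Neumann algebra $M$ is QWEP if and only if some u.c.p.\ map
$v:B(H)\to M$ takes its multiplicative domain onto $M$.
\end{lem}

\begin{proof}
Let $q:W\to M$ be a surjective $*$-homomorphism, where the inclusion
$W\subset W^{**}$ factors as $w_2w_1$ as in the definition of the WEP.
Represent $W\subset B(H)$ and extend $w_1$ to a c.p.\ contraction
$\widetilde w_1$ on $B(H)$. Then $v=\ddot q\,w_2\widetilde w_1$ is a c.p.\
contraction extending $q$. It is unital, since $1_M$ lifts to a positive
contraction in $W$, and its multiplicative domain contains $W$.

Conversely, let $v$ take its multiplicative domain $D$ onto $M$, and let $I$ be
the kernel of $v_{|D}$. If $c\in I\,B(H)\,I$, then $c^*c$ and $cc^*$ are
dominated by elements of $I$. Hence $v(c^*c)=v(cc^*)=0$, that is, $c\in I$.
So if $e$ is the unit of $I^{**}\subset B(H)^{**}$, we have
$eB(H)e\subset I^{**}$. The u.c.p.\ map $b\mapsto(ebe,v(b))$ from $B(H)$ to
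$I^{**}\oplus M^{**}=D^{**}$ extends the inclusion of $D$. Thus $D$ has the
WEP.
\end{proof}

Finite dimensional operator systems have positive liftings by Vesterstr\o m
\cite{Ve} (see also Robertson and Smith \cite{RS}). An approximate lifting is
enough for us, and compactness provides one.

\begin{lem}\label{lifting}
Let $q:D\to M$ be a surjective $*$-homomorphism with $D$ unital, and let
$E\subset M$ be a finite dimensional operator system. For each $\vp>0$ there is
a unital positive map $r:E\to D$ with $\|qr(y)-y\|\le2\vp\|y\|$ for all
$y\in E$.
\end{lem}

\begin{proof}
Take a unital $*$-preserving linear lifting $r_0:E\to D$ and a state $f$ that
is faithful on $E$. The set $\Sigma=\{y\in E_+\mid f(y)=1\}$ is compact. Choose
$y_1,\dots,y_m\in\Sigma$ such that the $r_0(y_i)$ form an $\vp$-net in
$r_0(\Sigma)$, and let $k$ be the sum of the negative parts of the $r_0(y_i)$.
Then $q(k)=0$, and $r_0(y)\ge-k-\vp$ on $\Sigma$. Therefore
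$r_1(y)=r_0(y)+f(y)(k+\vp)$ defines a positive map. Put $d=r_1(1)=1+k+\vp$ and
$r(y)=d^{-1/2}r_1(y)d^{-1/2}$. Then $qr(y)=(y+\vp f(y))/(1+\vp)$.
\end{proof}

\section{Standard forms}\label{stan}

In this section and the next, $\varphi$ is a faithful normal state on $M$, and
$M$ acts on the GNS space of $\varphi$, with cyclic and separating vector
$\xi$. We need two facts.

First, there are an antiunitary involution $J$ and an injective positive
self-adjoint operator $\Delta$ such that $JMJ=M'$, $J\xi=\xi$ and
$Jy\xi=\Delta^{1/2}y\xi$ for $y\in M_\sa$ (see \cite[Ch.~VI]{Ta}).
Second, by \cite[Lemma~2.10]{Ha}, for each $\psi\in M_*^+$ there is a vector
$\eta$ such that
\begin{equation}\label{ps}
\psi=\langle\eta,\cdot\,\eta\rangle\quad\text{and}\quad
\|\eta-\xi\|^2\le\|\psi-\varphi\|.
\end{equation}

The self-polar form of $\varphi$ is
\[
s(y,x)=\langle\xi,JyJx\,\xi\rangle=\langle\Delta^{1/2}y\xi,x\xi\rangle
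\qquad(x,y\in M_\sa).
\]
Since $JyJ$ commutes with $x$, the first expression shows that $s$ is real and
bipositive. It also gives $|s(y,x)|\le\|y\|\|x\|$ and $s(1,\cdot)=\varphi$. The
second expression shows that $s$ is a separately normal inner product on
$M_\sa$.

The next lemma is the commutant Radon--Nikodym theorem, in the form in which
it is used in \cite{EL} and \cite{Pi}.

\begin{lem}\label{rn}
Let $A$ be a unital $C^*$-algebra and $\theta$ a bipositive form on
$A_\sa\times M_\sa$ such that $\theta(1,\cdot)=\langle\eta,\cdot\,\eta\rangle$
for some vector $\eta$. Then there is a unital positive map $w:A\to M$ with
\[
\theta(b,x)=\langle\eta,Jw(b)Jx\,\eta\rangle\qquad(b\in A_\sa,\ x\in M_\sa).
\]
\end{lem}

\begin{proof}
Let $p'\in M'$ be the projection onto $\overline{M\eta}$. For $0\le b\le1$ we
have $0\le\theta(b,\cdot)\le\langle\eta,\cdot\,\eta\rangle$. Hence
$\theta(b,x)=\langle\eta,w'(b)x\eta\rangle$ for a unique $w'(b)\in p'M'p'$, and
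$w'(b)\ge0$. By uniqueness, $w'$ extends to a positive real linear map on
$A_\sa$ with $w'(1)=p'$. Take any state $f$ on $A$ and set
$w(b)=J\big(w'(b)+f(b)(1-p')\big)J$ for $b\in A_\sa$.
\end{proof}

We also need a special case of the maximality of self-polar forms, due to
Woronowicz \cite{Wo} (see also Connes \cite{Co1}). The idea of taking powers
belongs to that theory. In our case the binomial formula does all the work.

\begin{lem}\label{max}
Let $\sigma$ be a symmetric bipositive form on $M_\sa$ such that
$\sigma(1,\cdot)=\varphi$ and $\sigma(y,y)\ge s(y,y)$ for all $y$. Then
$\sigma=s$.
\end{lem}

\begin{proof}
By Lemma \ref{rn} with $\eta=\xi$, we have $\sigma(y,x)=s(Qy,x)$ for a unital
positive, hence contractive, map $Q$ on $M$. On the inner product space
$(M_\sa,s)$ the operator $L=Q-Id$ is symmetric and positive semidefinite, and
therefore so are its powers. Expanding $Q^n=(Id+L)^n$ gives
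\[
0\le n\,s(Ly,y)\le s(Q^ny,y)\le\|y\|^2\qquad(n\ge1).
\]
Thus $s(Ly,y)=0$ for all $y\in M_\sa$, and we conclude by polarization.
\end{proof}

\section{Local reflexivity}\label{loc}

Throughout this section we assume that $Id_M=vu$ as in \eqref{fac}, with $u,v$
unital positive and $u$ normal. A positive invertible matrix $h_\al$ defines a
form on the self-adjoint matrices by
\[
[b,c]_\al=\tr(h_\al bh_\al c)
=\tr\big((h_\al^{1/2}bh_\al^{1/2})(h_\al^{1/2}ch_\al^{1/2})\big).
\]
This is a bipositive inner product, and
$|[b,c]_\al|\le\|b\|\|c\|\,[1,1]_\al$.

The next lemma is an ordered variant of the principle of local reflexivity. Its
proof is Day's convexity argument, which Connes \cite{Co2} applied to a single
hypertrace.

\begin{lem}\label{lr}
There is a net of positive invertible matrices $h_\al\in M_{n(\al)}$, normal
unital positive maps $u_\al:M\to M_{n(\al)}$, and unital real linear maps
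$a_\al:M_\sa\to(M_{n(\al)})_\sa$, such that for each $y\in M_+$ we eventually
have $a_\al(y)\ge0$, and
\begin{equation}\label{pair}
\big\|\,[a_\al(y),u_\al(\cdot)]_\al-s(y,\cdot)\,\big\|_{M_*}\to0
\qquad(y\in M_\sa).
\end{equation}
\end{lem}

\begin{proof}
The set $\Sigma=\{y\in M_+\mid\varphi(y)=1\}$ generates the cone $M_+$, because
$\varphi$ is faithful. Our indices are the pairs $\al=(F,\vp)$, where
$F\subset\Sigma$ is a finite set containing $1$ and $\vp>0$. Fix such a pair,
let $E$ be the real span of $F$, and let $\delta=\vp/(|F|+2)$.

The functional $\psi_y=s(y,v(\cdot))\in B(H)^*$ depends linearly on $y\in E$,
is positive for $y\in F$, and satisfies $\psi_y\circ u=s(y,\cdot)$. Let $\cl S$
be the space of self-adjoint finite rank operators on $H$, viewed in $B(H)_*$
by means of the trace. By Hahn--Banach, $\cl S_+$ is weak* dense in
$B(H)^*_+$, and so $\cl S$ is weak* dense in the hermitian functionals.
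Approximating $\psi_y$ on a basis of $E$, and separately on $F$, we obtain a net
of linear maps $R_i:E\to\cl S$ and operators $\rho_{i,y}\in\cl S_+$ such that
both $R_i(y)$ and $\rho_{i,y}$ tend weak* to $\psi_y$ for $y\in F$. Since $u$
is normal, the finite family
\[
\big(R_i(y)-\rho_{i,y},\ \tr(R_i(y)u(\cdot))-s(y,\cdot)\big)_{y\in F}
\]
lies in $(B(H)_*\oplus M_*)^F$, and it tends weakly to $0$ there. By Mazur's
theorem, a convex combination yields a linear map $R_0:E\to\cl S$ and operators
$\rho_y\in\cl S_+$ with
\[
\|R_0(y)-\rho_y\|_1\le\delta,\qquad
\|\tr(R_0(y)u(\cdot))-s(y,\cdot)\|\le\delta\qquad(y\in F).
\]

Let $P\ne0$ be a finite rank projection whose range $K$ contains the ranges of
all these operators. Put
\[
k=\frac{\delta P}{\tr P}+\sum_{y\in F}|R_0(y)-\rho_y|,\qquad
R(y)=R_0(y)+\varphi(y)k\quad(y\in E).
\]
For $y\in F$ we have $R(y)\ge\delta P/\tr P$ and
$\|\tr(R(y)u(\cdot))-s(y,\cdot)\|\le\delta+\|k\|_1\le\vp$. Extend $R$
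arbitrarily to a real linear map $M_\sa\to B(K)_\sa$, identify $B(K)$ with
$M_{n(\al)}$, and set
\[
h_\al=R(1)^{1/2},\qquad a_\al(y)=h_\al^{-1}R(y)h_\al^{-1},\qquad
u_\al(x)=Pu(x)_{|K}.
\]
Then $a_\al(1)=1$, $a_\al(F)\subset M_{n(\al)}^+$, and
$[a_\al(y),u_\al(x)]_\al=\tr(R(y)u(x))$. Letting $F$ increase and $\vp$
decrease to $0$ gives the assertions for $y\in\Sigma$, and the general case
follows by linearity.
\end{proof}

The maps $a_\al$ are only auxiliary. They turn out to agree asymptotically
with the $u_\al$, and this is the key to the theorem.

\begin{pro}\label{key}
For the net in Lemma \ref{lr} we have $[u_\al(y),u_\al(x)]_\al\to s(y,x)$ for
all $x,y\in M_\sa$.
\end{pro}

\begin{proof}
By \eqref{pair}, $[1,1]_\al\to1$. For $y\in M_\sa$ we have $\|y\|\pm y\ge0$, so
eventually $\|a_\al(y)\|\le\|y\|$. Hence, for any ultrafilter $\cl U$ refining
the net, we may define
\[
\sigma(y,x)=\tfrac12\lim_{\cl U}
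\Big([a_\al(y),a_\al(x)]_\al+[u_\al(y),u_\al(x)]_\al\Big).
\]
This form is symmetric and bipositive. Since $a_\al(1)=u_\al(1)=1$,
\eqref{pair} gives $\sigma(1,x)=\frac12(s(x,1)+s(1,x))=\varphi(x)$. By
\eqref{pair} again,
\[
\sigma(y,y)-s(y,y)=\tfrac12\lim_{\cl U}\,
[a_\al(y)-u_\al(y),\,a_\al(y)-u_\al(y)]_\al\ \ge0 .
\]
By Lemma \ref{max} this limit is $0$. By Cauchy--Schwarz we may therefore
replace $a_\al(y)$ by $u_\al(y)$ in
$\lim_{\cl U}[a_\al(y),u_\al(x)]_\al=s(y,x)$. As $\cl U$ was arbitrary, the
proposition follows.
\end{proof}

\section{Proof of main result}\label{proof}

We need three lemmas on factorizations. The first two are elementary; compare
\cite[\S5]{Pi}.

\begin{lem}\label{unital}
If {\rm(i)$'$} holds, then it holds with $u$ and $v$ unital.
\end{lem}

\begin{proof}
Let $d=u(1)$ and $H_0=\overline{d^{1/2}H}$. For $0\le x\le1$ we have
$0\le u(x)\le d$, so $u(x)=d^{1/2}u'(x)d^{1/2}$ for a unique
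$u'(x)\in B(H_0)$, and $u'(x)\ge0$. By uniqueness, $u'$ extends to a unital
positive map on $M$. It is normal, because it is bounded and its coefficients
on the dense subspace $d^{1/2}H$ are normal. Set $v'(b)=v(d^{1/2}bd^{1/2})$.
Then $v'u'=Id_M$, and in particular $v'(1)=1$.
\end{proof}

\begin{lem}\label{limit}
Let $u_\al:M\to B(H_\al)$ and $v_\al:B(H_\al)\to M$ be unital positive, with
$u_\al$ normal. If $v_\al u_\al\to Id_M$ pointwise weak*, then {\rm(i)$'$}
holds.
\end{lem}

\begin{proof}
Take $H=\bigoplus H_\al$ and $u=\bigoplus u_\al$. Let $v(b)$ be the weak* limit
of $v_\al(P_{H_\al}b_{|H_\al})$ along an ultrafilter refining the net.
\end{proof}

The third lemma adapts Kirchberg's Jordan algebra argument \cite{Ki}, as
presented by Ozawa \cite[Prop.~5.2]{Oz}.

\begin{lem}\label{jordan}
Condition {\rm(i)$'$} implies {\rm(i)}.
\end{lem}

\begin{proof}
We may assume $u,v$ unital. Let $e\in B(H)^{**}$ be the supremum of the
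supports of the functionals $\omega\circ\ddot v$, $\omega\in M_*^+$. Then
$\ddot v(b)=\ddot v(ebe)$ for all $b$, and $\ddot v$ is faithful on
$N=eB(H)^{**}e$. The unital positive map $j:M\to N$, $j(x)=eu(x)e$, satisfies
$\ddot vj=Id_M$. For $x\in M_\sa$, Kadison's inequality gives
$j(x)^2\le j(x^2)$ and $\ddot v(j(x)^2)\ge x^2=\ddot v(j(x^2))$. By
faithfulness $j(x)^2=j(x^2)$. So $j=\pi_1+\pi_2$, where $\pi_1$ is a
$*$-homomorphism and $\pi_2$ a $*$-antihomomorphism as in Remark \ref{used}(c).

The positive maps $\ddot v\pi_i$ ($i=1,2$) add up to $Id_M$. Put
$c_i=\ddot v\pi_i(1)$. For a projection $p\in M$ we have
$0\le\ddot v\pi_i(p)\le p$ and $0\le\ddot v\pi_i(1-p)\le1-p$, whence
$\ddot v\pi_i(p)=c_ip=pc_i$. Thus $c_i$ is central and $\ddot v\pi_i(x)=c_ix$
for all $x\in M$. Since $c_1+c_2=1$, there are central projections $z_1,z_2$
with $z_1+z_2=1$ and $c_iz_i\ge z_i/2$. Let $d_i$ be the inverse of $c_iz_i$ in
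$z_iM$, let $e_i=\pi_i(z_i)$, and define positive maps
\[
v_i:B(H)^{**}\to z_iM,\qquad v_i(b)=d_i\,\ddot v(e_ibe_i).
\]
From $e_iu(x)e_i=e_i\pi_i(x)e_i=\pi_i(z_ix)$ we get
$v_iu(x)=v_i\pi_i(x)=z_ix$. In particular $v_i(1)=z_i$, the map $\pi_i$ is
injective on $z_iM$, and $\pi_iv_i$ is a contractive projection onto
$\pi_i(z_iM)$. By Tomiyama's theorem $\pi_iv_i$ is c.p. Hence $v_1$ is c.p.,
and so is $v_2t$, where $t$ is the transposition of $B(H)$ relative to an
orthonormal basis. The maps
\[
x\mapsto u(x)\oplus tu(x),\qquad [b_{ij}]\mapsto v_1(b_{11})+v_2t(b_{22})
\]
now form a seemingly injective factorization through $B(H\oplus H)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i)$'\Rightarrow$(ii). Suppose first that $M$ has a faithful normal state
$\varphi$. By Lemma \ref{unital} we may apply \S\ref{loc}. By \eqref{pair} with
$y=1$, the normal positive functionals $[1,u_\al(\cdot)]_\al$ tend to $\varphi$
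in norm. By \eqref{ps} they are represented by vectors $\xi_\al\to\xi$. Lemma
\ref{rn} provides unital positive maps $v_\al:M_{n(\al)}\to M$ with
\begin{equation}\label{adj}
\langle\xi_\al,Jv_\al(b)Jx\,\xi_\al\rangle=[b,u_\al(x)]_\al
\qquad(b\in(M_{n(\al)})_\sa,\ x\in M_\sa).
\end{equation}
The maps $T_\al=v_\al u_\al$ are contractions and $\xi_\al\to\xi$. So for
$x,y\in M_\sa$, Proposition \ref{key} gives
\[
\lim s(T_\al(y),x)=\lim\langle\xi_\al,JT_\al(y)Jx\,\xi_\al\rangle
=\lim\,[u_\al(y),u_\al(x)]_\al=s(y,x).
\]
Since $s$ is a separately normal inner product, $y$ is the only weak* cluster
point of the bounded net $(T_\al(y))$. This proves (ii) in this case.

For general $M$, fix $\vp>0$, a finite set $X\subset M$ and a finite set
$\Omega$ of normal states. Let $p$ be the support of
$\sum_{\omega\in\Omega}\omega$. Then $pMp$ has a faithful normal state, and it
satisfies (i)$'$ with the maps $u_{|pMp}$ and $pv(\cdot)p$. So there are unital
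positive maps $u_0:pMp\to M_n$ and $v_0:M_n\to pMp$, with $u_0$ normal, such
that $|\omega(v_0u_0(pxp)-pxp)|<\vp$ for $x\in X$, $\omega\in\Omega$. The maps
$\widetilde u(x)=u_0(pxp)$ and $\widetilde v(b)=v_0(b)+b_{11}(1-p)$ are unital
and positive, and $\widetilde u$ is normal. As $\omega=\omega(p\cdot p)$, we
have $|\omega(\widetilde v\widetilde u(x)-x)|<\vp$ for the same $x$ and
$\omega$. This proves (ii).

Lemma \ref{limit} gives (ii)$\Rightarrow$(i)$'$, Lemma \ref{jordan} gives
(i)$'\Rightarrow$(i), and (i)$\Rightarrow$(i)$'$ is trivial. So these three
conditions are equivalent.

(i) and (ii) $\Rightarrow$ (iii). The weak* PAP follows from (ii). Let $u,v$ be
as in (i), let $U\in M$ be unitary, and put $b=u(U)$. Then
$1=v(b)^*v(b)\le v(b^*b)\le1$, and likewise for $b^*$. So $b$ lies in the
multiplicative domain of $v$. Since the unitaries span $M$, Lemma \ref{qwep}
shows that $M$ is QWEP.

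(iii)$\Rightarrow$(i)$'$. Let $v:B(H)\to M$ be as in Lemma \ref{qwep}, with
multiplicative domain $D$, and let $(T_\al)$ be a net given by the weak* PAP.
Lemma \ref{lifting}, applied to $v_{|D}$ and $E=T_\al(M)$, yields unital
positive maps $r_{\al,\vp}:T_\al(M)\to D\subset B(H)$ with
$\|vr_{\al,\vp}T_\al-T_\al\|\le2\vp$. The maps $r_{\al,\vp}T_\al$ are normal,
because $T_\al$ is normal and of finite rank. Lemma \ref{limit} applies to the
net of pairs $(r_{\al,\vp}T_\al,\,v)$.
\end{proof}

\section{Comparison with injectivity}

The equivalence of injectivity and semidiscreteness was not used above. In
fact its harder direction can be read off from our proof of
(i)$'\Rightarrow$(ii). We claim no priority for a direct approach in this
classical case, for which see Connes's note \cite{Co3} and \cite{Pi}.

\begin{pro}
If {\rm(i)$'$} holds with $u$ c.p., in particular if $M$ is injective, then
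{\rm(ii)} holds with $u_\al$ and $v_\al$ u.c.p.
\end{pro}

\begin{proof}
Lemma \ref{unital} and the reduction to $pMp$ preserve complete positivity.
The maps $u_\al$ of Lemma \ref{lr} are compressions of $u$, so they are c.p.
For $b_1,\dots,b_m\in M_{n(\al)}$ and $x_1,\dots,x_m\in M$, the sesquilinear
extension of \eqref{adj} gives
\[
\sum_{i,j}\langle x_i\xi_\al,Jv_\al(b_i^*b_j)J\,x_j\xi_\al\rangle
=\sum_{i,j}\tr\big(b_ih_\al\,u_\al(x_i^*x_j)\,h_\al b_j^*\big)\ge0 .
\]
Thus the matrix $[Jv_\al(b_i^*b_j)J]$ is positive on
$(\overline{M\xi_\al})^m$. By the construction in Lemma \ref{rn}, this subspace
reduces it, and on the orthogonal complement it acts as the positive scalar
matrix $[\,\overline{f(b_i^*b_j)}\,]$. Hence $v_\al$ is c.p.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator algebras and
quantum statistical mechanics 1}, 2nd ed., Springer, 1987.

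\bibitem{BO} N. P. Brown and N. Ozawa, \emph{$C^*$-algebras and
finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CH} J. de Canni\`ere and U. Haagerup, Multipliers of the Fourier
algebras of some simple Lie groups and their discrete subgroups,
\emph{Amer. J. Math.} 107 (1985), 455--500.

\bibitem{CE} M.-D. Choi and E. G. Effros, Nuclear $C^*$-algebras and
injectivity: the general case, \emph{Indiana Univ. Math. J.} 26 (1977),
443--446.

\bibitem{Co1} A. Connes, Caract\'erisation des espaces vectoriels ordonn\'es
sous-jacents aux alg\`ebres de von Neumann, \emph{Ann. Inst. Fourier} 24
(1974), 121--155.

\bibitem{Co2} A. Connes, Classification of injective factors,
\emph{Ann. of Math.} 104 (1976), 73--115.

\bibitem{Co3} A. Connes, On the equivalence between injectivity and
semidiscreteness for operator algebras, in \emph{Alg\`ebres d'op\'erateurs et
leurs applications en physique math\'ematique} (Marseille, 1977), CNRS, 1979,
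107--112.

\bibitem{EL} E. G. Effros and E. C. Lance, Tensor products of operator
algebras, \emph{Adv. Math.} 25 (1977), 1--34.

\bibitem{Ha} U. Haagerup, The standard form of von Neumann algebras,
\emph{Math. Scand.} 37 (1975), 271--283.

\bibitem{Ki} E. Kirchberg, On non-semisplit extensions, tensor products and
exactness of group $C^*$-algebras, \emph{Invent. Math.} 112 (1993), 449--489.

\bibitem{Oz} N. Ozawa, About the QWEP conjecture, \emph{Internat. J. Math.} 15
(2004), 501--530.

\bibitem{Pa} V. Paulsen, \emph{Completely bounded maps and operator algebras},
Cambridge Univ. Press, 2002.

\bibitem{Pi} G. Pisier, Seemingly injective von Neumann algebras,
arXiv:2010.13743.

\bibitem{Pi2} G. Pisier, \emph{Tensor products of $C^*$-algebras and operator
spaces: the Connes--Kirchberg problem}, Cambridge Univ. Press, 2020.

\bibitem{RS} A. G. Robertson and R. R. Smith, Liftings and extensions of maps
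on $C^*$-algebras, \emph{J. Operator Theory} 21 (1989), 117--131.

\bibitem{St} E. St\o rmer, On the Jordan structure of $C^*$-algebras,
\emph{Trans. Amer. Math. Soc.} 120 (1965), 438--447.

\bibitem{Ta} M. Takesaki, \emph{Theory of operator algebras II}, Springer,
2003.

\bibitem{Ve} J. Vesterstr\o m, Positive linear extension operators for spaces
of affine functions, \emph{Israel J. Math.} 16 (1973), 203--211.

\bibitem{Wa} S. Wassermann, Injective $W^*$-algebras, \emph{Math. Proc.
Cambridge Philos. Soc.} 82 (1977), 39--47.

\bibitem{Wo} S. L. Woronowicz, Selfpolar forms and their applications to the
$C^*$-algebra theory, \emph{Rep. Math. Phys.} 6 (1974), 487--495.

\end{thebibliography}

\end{document}
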